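# A first-moment proof that Achlioptas process phase transitions are continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riordan and Warnke proved that under any $\ell$-vertex rule, with high probability, the largest component does not jump from size $o(n)$ to size $\delta n$ in $o(n)$ steps. We give a one-page proof of their theorem in full generality. It compares expected component counts at two stopping times and ends with dominated convergence. It needs no concentration inequality, no union bound over times and no iteration over scales.

## 1. Introduction

Fix $\ell\ge2$. An *$\ell$-vertex rule* produces random graphs $G(0)\subseteq G(1)\subseteq\cdots$ on $[n]=\{1,\dots,n\}$, starting from the empty graph. At each step, $\ell$ vertices are sampled independently and uniformly, and a set of edges between sampled vertices is added. This set must be nonempty if the sampled vertices lie in $\ell$ distinct components. Otherwise the rule is unrestricted: it may depend on $n$, on the whole history and on extra randomness.

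Formally, there is a filtration $(\mathcal F_m)$ such that $G(m)$ and the $m$th sample are $\mathcal F_m$-measurable, and the $m$th sample is independent of $\mathcal F_{m-1}$. In particular, the samples after a finite stopping time $\sigma$ are independent, uniform, and independent of $\mathcal F_\sigma$.

Let $L_1(m)$ be the size of the largest component of $G(m)$. Let $N_j(m)$ and $N_{\ge k}(m)$ be the numbers of vertices in components of size exactly $j$ and at least $k$. Both $L_1$ and $N_{\ge k}$ are nondecreasing in $m$. "Whp" means with probability tending to $1$ as $n\to\infty$.

**Theorem 1** (Riordan and Warnke [6, Theorem 1]). *Fix an $\ell$-vertex rule, a constant $\delta>0$, and functions $h_L(n)=o(n)$ and $h(n)=o(n)$. The probability that there exist $m_1,m_2$ with*
$$L_1(m_1)\le h_L(n),\qquad L_1(m_2)\ge\delta n,\qquad m_2\le m_1+h(n)$$
*tends to $0$ as $n\to\infty$.*

### Previous work

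Achlioptas, D'Souza and Spencer [1] conjectured that such a jump does occur for the product rule. Da Costa, Dorogovtsev, Goltsev and Mendes [2] argued heuristically for continuity in a related model. Riordan and Warnke disproved the conjecture in [5] and proved Theorem 1 in [6]. Theirs is the simplest proof I know of, and it is the one to which later accounts such as [4] refer.

Their proof rests on two observations. First, if many vertices lie in large components, the rule is forced to create a giant component soon. (They credit a form of this to Friedman and Landsberg [3].) Second, a component of size $j$ survives $tn$ steps with probability at least about $e^{-\ell jt}$. The proof in [6] then has four parts.

1. Chernoff's bound and a union bound make the first observation hold simultaneously at all relevant times and sizes.
2. McDiarmid's inequality and another union bound do the same for the second observation, for ranges of sizes $[k,Bk)$.
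3. Working backwards from a supposed jump, an edge count combined with part 1 finds, for each $k$, a time at which many vertices lie in components with sizes in $[k,Bk)$.
4. Part 2 is applied for $k=1,B,B^2,\dots$ until more than $n$ vertices have been found.

### What is new

The theorem and the two observations are theirs. What is new is a more direct route from the observations to the theorem, based on two ideas.

* **Stop the process instead of working backwards.** We stop when $N_{\ge k}$ reaches $\delta n/2$, or when a giant appears if that happens first. Estimates are then needed only from this one stopping time, and expectations suffice. This removes both concentration inequalities and both union bounds.
* **Keep the dependence of the survival probability on the size.** For components of size $j$ we lose a factor $e^{cj/k}$, which tends to $1$ as $k\to\infty$. Summing over $j<k$ and applying dominated convergence replaces parts 3 and 4 entirely.

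Section 2 is the complete proof, and it uses no result from the literature on these processes. Section 3 is not needed for Theorem 1. It shows that the same argument also gives the uniqueness and supercritical continuity theorems of [6], and that it tolerates slightly nonuniform sampling.

## 2. Proof of Theorem 1

We may assume that $\delta\le1$ and that $h=h(n)$ is a nonnegative integer. Put
$$\varepsilon=\frac{\delta}{2\ell},\qquad p=\varepsilon^\ell,\qquad c=\frac{4\ell}{p},$$
and define
$$\tau=\min\{m:L_1(m)>\varepsilon n\},\qquad T=\tau+h.$$

Before time $\tau$ the rule is often forced to merge components:

> $(\ast)$ Condition on $\mathcal F_m$. If $m<\tau$ and $W$ is a set of at least $\delta n/2$ vertices, then with probability at least $p$ the next step joins two components that meet $W$.

Indeed, $|W|\ge\ell\varepsilon n$, and each component meeting $W$ has at most $\varepsilon n$ vertices. So each of the $\ell$ sampled vertices in turn has probability at least $\varepsilon$ of lying in $W$ and outside the components of its predecessors. If all of them do, an edge must be added between two of them.

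There can be at most $n-1$ joins in total, so $(\ast)$ with $W=[n]$ gives $p\,\mathbb E\tau\le n-1$. In particular, $\tau$ is almost surely finite.

For large $n$, the event in the theorem implies $m_1<\tau$, hence $m_2\le T$, hence $L_1(T)\ge\delta n$. It therefore suffices to show that
$$q_n:=\mathbb P\bigl(L_1(T)\ge\delta n\bigr)\to0 .$$

Fix an integer $k\ge2$. Error terms below refer to $n\to\infty$ with $k$ fixed. Put
$$\sigma=\min\{m: N_{\ge k}(m)\ge\delta n/2\ \text{ or }\ m=\tau\},\qquad \Delta=\Bigl\lfloor\frac{4n}{pk}\Bigr\rfloor .$$
Then $\sigma$ is a stopping time and $\sigma\le T$. The quantity $N_{\ge k}$ starts at $0$ and grows by at most $\ell k$ in one step, so
$$N_{\ge k}(\sigma)\le\delta n/2+\ell k. \tag{1}$$

**Step 1: whp $T\le\sigma+\Delta$.** Let $W$ be the union of the components of $G(\sigma)$ of size at least $k$, and let $\kappa_i$ be the number of components of $G(\sigma+i)$ that meet $W$. Then $\kappa_0\le n/k$, and $\kappa_i$ never increases.

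If $\sigma+i<\tau$, then $|W|\ge\delta n/2$, so by $(\ast)$ we have $\kappa_{i+1}\le\kappa_i-1$ with conditional probability at least $p$. Hence $Z_i=2^{\kappa_i}\mathbf 1_{\{\sigma+i<\tau\}}$ satisfies $\mathbb EZ_{i+1}\le(1-p/2)\,\mathbb EZ_i$. For $s=\lceil 2n/(pk)\rceil$ this gives
$$\mathbb P(\tau>\sigma+s)\le\mathbb EZ_s\le2^{n/k}e^{-ps/2}\le(2/e)^{n/k}\to0 .$$
For large $n$ we have $h\le n/k$, and so $s+h\le\Delta$. This proves the claim.

**Step 2: small components survive.** Let $1\le j<k$. Call a component of $G(\sigma)$ *missed* if none of its vertices is sampled in the next $\Delta$ steps. Given $\mathcal F_\sigma$, a component of size $j$ is missed with probability
$$(1-j/n)^{\ell\Delta}=e^{-cj/k}+o(1).$$
Let $U_j$ be the number of vertices in missed components of size $j$. Then $\mathbb EU_j=e^{-cj/k}\,\mathbb EN_j(\sigma)+o(n)$.

If $T\le\sigma+\Delta$, every missed component is still a component of $G(T)$. Thus $U_j\le N_j(T)+n\mathbf 1_{\{T>\sigma+\Delta\}}$. Taking expectations and using Step 1,
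$$\mathbb EN_j(\sigma)\le e^{cj/k}\,\mathbb EN_j(T)+o(n). \tag{2}$$

**Step 3: sum over $j$ and let $k\to\infty$.** Both $G(\sigma)$ and $G(T)$ have $n$ vertices, so
$$N_{\ge k}(T)-N_{\ge k}(\sigma)=\sum_{j<k}\bigl(N_j(\sigma)-N_j(T)\bigr). \tag{3}$$
The left side is always nonnegative. By (1), it is at least $\delta n/2-\ell k$ when $L_1(T)\ge\delta n\ge k$. Take expectations, divide by $n$ and apply (2):
$$\frac{\delta}{2}\,q_n\le\sum_{j<k}\bigl(e^{cj/k}-1\bigr)\frac{\mathbb EN_j(T)}{n}+o(1). \tag{4}$$

Neither $T$ nor $c$ depends on $k$. By a diagonal argument, choose a subsequence of values of $n$ along which $q_n\to q:=\limsup q_n$ and $\mathbb EN_j(T)/n$ converges, to $x_j$ say, for every $j$. Then $x_j\ge0$ and $\sum_jx_j\le1$, and (4) gives
$$\frac{\delta}{2}\,q\le\sum_{j<k}\bigl(e^{cj/k}-1\bigr)x_j\qquad\text{for every }k\ge2 .$$
The $j$th term is at most $e^cx_j$ and tends to $0$ as $k\to\infty$. By dominated convergence the sum tends to $0$. Hence $q=0$. $\qquad\blacksquare$

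## 3. Complements

### 3.1. A linear window, and merging rules

Following [6], call a rule *merging* if, for every $\eta>0$, any two distinct components of size at least $\eta n$ are joined in the next step with conditional probability at least $\eta^\ell$. This includes every rule that splits the sample into $\ell/2$ consecutive pairs and always joins one of the pairs, such as the product rule.

One use of Chebyshev's inequality turns Section 2 into a proof of the following explicit statement.

**Theorem 2.** *Let $0<\delta\le1$, and let $\varepsilon$ and $c$ be as in Section 2. Put $r=\lceil5e^c/\delta\rceil$, $K=2^r$ and $h=\lfloor n/K\rfloor$.*

*(a) For every $\ell$-vertex rule, whp $N_{\ge K}(m+h)<\delta n$ for all $m$ with $L_1(m)\le\varepsilon n$.*

*(b) For every merging $\ell$-vertex rule, whp $N_{\ge K}(m+h)<L_1(m)+2\delta n$ for all $m\ge0$.*

Since $L_1\le\max\{K,N_{\ge K}\}$, part (a) shows that whp $L_1$ needs linearly many steps to grow from $\varepsilon n$ to $\delta n$, as remarked in [6]. Part (b) contains both [6, Theorem 2] (uniqueness of the giant) and [6, Theorem 7] (no jump at any time). I claim no quantitative improvement: here $\log\log K=O(\delta^{-\ell})$, while [6] obtains the exponent $\ell-1$ in place of $\ell$.

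*Proof.* (a) Run Section 2 with this $h$, for each $k\in\{2,4,\dots,2^r\}$. Step 1 applies because it used only $h\le n/k$.

In Step 2, given $\mathcal F_\sigma$, the events that two different components of size $j$ are missed have nonpositive covariance, since $1-2j/n\le(1-j/n)^2$. So $\operatorname{Var}(U_j\mid\mathcal F_\sigma)\le jn$. By Chebyshev's inequality, whp $U_j$ is within $n^{2/3}$ of its conditional mean. Therefore whp
$$N_j(\sigma)\le e^{cj/k}N_j(T)+o(n)\qquad\text{for all }j<k.$$

By convexity, $e^{cx}-1\le e^cx$ for $0\le x\le1$. So (1) and (3) show that whp, for each of our $r$ values of $k$,
$$N_{\ge K}(T)\le N_{\ge k}(T)\le\frac{\delta n}{2}+e^c\sum_{j<k}\frac jk\,N_j(T)+o(n).$$
For each $j$, the sum of $j/k$ over the powers of two $k>j$ is less than $2$. Averaging the $r$ inequalities gives
$$N_{\ge K}(T)\le\frac{\delta n}2+\frac{2e^cn}{r}+o(n)<\delta n .$$
This proves (a), because $L_1(m)\le\varepsilon n$ implies $m+h\le T$.

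(b) Fix $a$ with $0<a\le1-\delta$. Redefine $\tau$ to be $\tau_a=\min\{m:L_1(m)>an\}$. Replace $\delta n/2$ by $(a+\delta/2)n$ in $(\ast)$, in the definition of $\sigma$, and in (1).

We check that $(\ast)$ still holds. If two components of size greater than $\varepsilon n$ meet $W$, it follows from the merging property. Otherwise there is at most one such component, and it has at most $an$ vertices. Deleting it from $W$ leaves at least $\delta n/2$ vertices, all in components of size at most $\varepsilon n$. The original proof of $(\ast)$ applies to this set.

The proof of (a) now gives that whp
$$N_{\ge K}(\tau_a+h)<(a+\delta)n. \tag{5}$$
So whp (5) holds for all of the finitely many positive multiples $a$ of $\delta$ with $a\le1-\delta$.

Given $m$, let $a$ be the least multiple of $\delta$ with $an\ge L_1(m)$. Then $N_{\ge K}(m+h)<(a+\delta)n$. This is trivial if $a>1-\delta$, and otherwise it follows from (5) and $m<\tau_a$. Finally, $(a+\delta)n<L_1(m)+2\delta n$. $\qquad\blacksquare$

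### 3.2. Nearly uniform samples

Achlioptas processes are often defined by sampling pairs of distinct vertices, or edges not yet present. To cover this, Riordan and Warnke note that their proof allows the conditional law of each sample to be within total variation distance $\gamma=o(1)$ of uniform during the first $O(n)$ steps. The same is true of our proof of Theorem 1.

First suppose that the bound $\gamma$ holds at every step. Then $(\ast)$ holds with $p-\gamma$ in place of $p$, and the bound in Step 1 becomes $(2/e+o(1))^{n/k}$.

In Step 2, let $R_i$ be the number of $j$-vertex components of $G(\sigma)$ with no vertex sampled in the next $i$ steps. One step hits at most $\ell$ of them, so
$$\mathbb ER_{i+1}\ge(1-\ell j/n)\,\mathbb ER_i-\ell\gamma .$$
Iterating gives $\mathbb EU_j=j\,\mathbb ER_\Delta\ge e^{-cj/k}\,\mathbb EN_j(\sigma)-o(n)$, which is all that (2) needs. Step 3 is unchanged.

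Now suppose that the bound is known only for the first $4n/p$ steps. Continue the process after that with uniform samples and any rule. Step 1 with $k=1$ and $\sigma=0$ shows that whp $T\le4n/p$, so this modification changes $q_n$ by only $o(1)$.

## References

[1] D. Achlioptas, R. M. D'Souza and J. Spencer, Explosive percolation in random networks, *Science* **323** (2009), 1453–1455.

[2] R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes, Explosive percolation transition is actually continuous, *Phys. Rev. Lett.* **105** (2010), 255701.

[3] E. J. Friedman and A. S. Landsberg, Construction and analysis of random networks with explosive percolation, *Phys. Rev. Lett.* **103** (2009), 255701.

[4] B. Hoagland and R. Durrett, Critical behavior of two-choice rules: a class of Achlioptas processes, arXiv:2305.05837 (2023).

[5] O. Riordan and L. Warnke, Explosive percolation is continuous, *Science* **333** (2011), 322–324.

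[6] O. Riordan and L. Warnke, Achlioptas process phase transitions are continuous, *Ann. Appl. Probab.* **22** (2012), 1450–1464; arXiv:1102.5306.
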